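\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand\cF{{\cal F}}
\newcommand\cG{{\cal G}}
\newcommand\cH{{\cal H}}
\newcommand\cX{{\cal X}}
\newcommand\cZ{{\cal Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Reg{{\rm Reg}}
\newcommand\1{{\bf 1}}
\newtheorem{rem}{Remark}

\begin{document}

\title{Optimality of Subsampled Exponential Weights in Sequential
Prediction with Unknown Design.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}\noindent
Let $\cF$ be a class of VC dimension $d$. Covariates are drawn
independently from an unknown distribution and revealed one at a
time, and their labels are arbitrary. We want to predict $n$ labels
almost as well as the best member of $\cF$. For $\beta$-convex
losses, such as the squared and logarithmic losses, the minimax
regret was known to lie between $d\log n$ and $d\log^2n$. We prove
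that it is of order $d\log(en/d)$. This rate also holds for
real-valued classes of pseudo-dimension $d$ when the loss is
Lipschitz, and for the logarithmic loss when the labelled pairs are
i.i.d. It is achieved by exponential weights, with a prior built
on-line by forgetting a random half of the past labels while keeping
their covariates. In particular, every VC class has a stochastic
sequential cover of size $(en/d)^{O(d)}$, which settles a problem
left open by Wu, Heidari, Grama and Szpankowski.
\end{abstract}

\section{Introduction}

We study sequential prediction with random covariates. Let $\cF$ be a
class of functions from a measurable space $\cX$ to $[0,1]$. At round
$t=1,\ldots,n$ the statistician observes $X_t\in\cX$, issues a
prediction $\hat y_t\in[0,1]$ based on $X_1,\ldots,X_t$ and
$y_1,\ldots,y_{t-1}$, and then receives the label $y_t$. The $X_t$
are i.i.d. and their distribution is unknown. For a loss $\ell\geq0$,
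the regret is
$$\Reg_n(y)=\sum_{t=1}^n\ell(\hat y_t,y_t)
-\inf_{f\in\cF}\sum_{t=1}^n\ell(f(X_t),y_t),
\qquad \Reg_n=\sup_{y}\Reg_n(y),$$
with $\Reg_n(y)=-\infty$ if the infimum is infinite. We bound
$\E[\Reg_n]$. The supremum is inside the expectation, so the labels
may depend on all the covariates, including future ones. Typical
losses $\ell(p,y)$ are
\begin{equation*}
\begin{array}{lll}
(p-y)^2 & y\in[0,1]\quad & \mbox{squared loss}\\
-y\log p-(1-y)\log(1-p) & y\in\{0,1\} & \mbox{logarithmic loss}\\
\log\big(1+\exp(-(2y-1)(2p-1))\big)\quad & y\in\{0,1\} & \mbox{logit loss}\\
\exp(-(2y-1)(2p-1)) & y\in\{0,1\} & \mbox{exponential loss.}
\end{array}
\end{equation*}

\begin{definition}
A loss $\ell$ is {\bf $\beta$-convex} if
$p\mapsto\exp(-\ell(p,y)/\beta)$ is concave on $[0,1]$ for every
label $y$.
\end{definition}
For smooth losses this is the condition $(\ell')^2\leq\beta\ell''$ of
\cite{jrt,lecue}, also called exp-concavity. The four losses above
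satisfy it with $\beta=2$, $1$, $e$ and $e$. All except the
logarithmic loss are Lipschitz in $p$.

The {\it pseudo-dimension} of $\cF$ is the largest $m$ for which there
are points $x_i$ and thresholds $s_i$, $i\leq m$, such that
$(\1_{f(x_i)\geq s_i})_{i\leq m}$ takes all $2^m$ values as $f$ ranges
over $\cF$. For a binary class, that is, one with values in
$\{0,1\}$, it is the VC dimension. We assume throughout that the
suprema and trace maps below are measurable, which is automatic for
countable classes. For integers $n,d\geq1$ we write
$$\Lambda=\Lambda(n,d)=d\log\big(e(1+n/d)\big).$$

\begin{definition}\label{DefRate}
A function $\gamma(n,d)$ is an {\bf optimal rate of sequential
aggregation} for a loss $\ell$ and a type of class (binary or
real-valued) if there are $C_1,C_2>0$, depending only on $\ell$, such
that the following holds for all $n\geq d\geq1$.
\begin{enumerate}[i)]
\item Every class of this type with pseudo-dimension at most $d$ has a
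procedure such that $\E[\Reg_n]\leq C_1\gamma(n,d)$ for all
distributions of the covariates.
\item For some class of this type with pseudo-dimension $d$, every
procedure has $\E[\Reg_n]\geq C_2\gamma(n,d)$ for some distribution
of the covariates.
\end{enumerate}
\end{definition}

Our starting point is the principle put forward by Lecu\'e
\cite{lecue} for a dictionary of $M$ classifiers. When the loss is
$\beta$-convex, averaging with exponential weights costs
$\beta(\log M)/n$ per observation, which no selector can match (see
\cite{jrt,vovk}, and \cite{hzc,hrw} for recent developments). A VC
class has at most $e^{\Lambda}$ traces on $n$ points. If the
covariates were known in advance, these traces would form a dictionary
and the regret would be at most $\beta\Lambda$ (cf. \cite{qrz} for
this transductive setting). The problem is to weight the dictionary
before it has been seen.

The model with unknown design is due to Lazaric and Munos \cite{lm},
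who proved a regret of order $\sqrt{dn\log n}$ for bounded losses. The
logarithmic loss was studied by Bhatt and Kim \cite{bk} and by
Bilodeau, Foster and Roy \cite{bfr}. For a general VC-type class the
latter obtain $d\log^2n$, under a well-specified model. The closest
work is that of Wu, Heidari, Grama and Szpankowski \cite{whgs}. For
arbitrary labels they prove the upper bound $d\log^2n$, by
constructing a stochastic sequential cover of size $e^{O(d\log^2n)}$.
They reach order $\log n$ when a further parameter, the
Star-Littlestone dimension, is finite. Whether one logarithm suffices
for every VC class was left open, and to our knowledge $d\log^2n$ has
remained the best general bound. We show that one logarithm suffices.

Section 2 describes the procedures and Section 3 gives their oracle
inequalities. Section 4 identifies the optimal rates. Section 5 shows
that some natural alternatives lose at least a logarithmic factor.
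Section 6 contains comments, and the proofs are gathered in Section 7.

\section{Aggregation Procedures}

We write $[t]=\{1,\ldots,t\}$ and $z^t=(z_1,\ldots,z_t)$. Let $\cH$ be
a non-empty class of functions from a set $\cZ$ to
$\{0,\ldots,K-1\}$, where $K\geq2$. Given points $z^t$, symbols
$b^{t-1}$ and a set $R\subset[t-1]$, let
$$V_t(R)=\big\{(h(z_1),\ldots,h(z_t)):\ h\in\cH,\
h(z_i)=b_i\mbox{ for all }i\in R\big\}.$$
The points outside $R$ impose no constraint, but they still
distinguish traces. The Subsampled Uniform Aggregate ({\bf SUA}) gives
the next symbol $c$ the probability
\begin{equation}\label{SUA}
q_t(c\,|\,z^t,b^{t-1})=\frac1{2^{t-1}}\sum_{R\subset[t-1]}
\frac{\#\{v\in V_t(R):v_t=c\}}{\#V_t(R)},
\end{equation}
where the ratio is $1/K$ if $V_t(R)$ is empty. The product
$Q(b^n|z^n)=\prod_tq_t(b_t|z^t,b^{t-1})$ is a probability distribution
on words $b^n$, and its marginal on $b^t$ depends only on $z^t$. The
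code length of $h\in\cH$ is
$$L_n(h)=-\log Q\big(h(z_1),\ldots,h(z_n)\,|\,z^n\big).$$

We use $Q$ as a prior for exponential weights. An {\it expert} is an
auxiliary random sequence $e_1,\ldots,e_n$ in $[0,1]$ such that the
law of $e^t$ depends only on $X^t$. With $\E_e$ the expectation over
the expert, we predict
\begin{equation}\label{EW}
\hat y_t=\frac{\E_e[e_tW_{t-1}]}{\E_e[W_{t-1}]},\qquad
W_t=\exp\Big(-\frac1\beta\sum_{s=1}^t\ell(e_s,y_s)\Big),
\end{equation}
and $\hat y_t=1/2$ if the denominator vanishes.

The experts are built as follows. Let $B\geq1$ be an integer and let
$\cG$ be a class of functions from $\cX$ to $[0,B]$. On
$\cZ=\cX\times[0,1)$ consider
$$\cH=\{h_g:g\in\cG\},\qquad h_g(x,u)=\lfloor g(x)+u\rfloor,
\qquad K=B+1.$$
For an integer $c$, we have $h_g(x,u)\geq c$ if and only if
$g(x)\geq c-u$. Hence the pseudo-dimension of $\cH$ is at most that of
$\cG$. Draw $U_1,\ldots,U_n$ independently and uniformly in $[0,1)$,
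put $Z_t=(X_t,U_t)$, and draw $b^n$ from $Q(\cdot|Z^n)$.

The Subsampled Exponential Weights procedure ({\bf SEW}) is (\ref{EW})
with $B=1$, $\cG=\cF$ and $e_t=b_t$. If $\cF$ is binary, then
$h_f(x,u)=f(x)$ and the $U_t$ play no role.

The Interpolated SEW procedure ({\bf ISEW}) also uses a continuous
link $\psi:[0,B]\to[0,1]$. For $s\in[0,B]$, let
$$r_t(s)=\int_0^1q_t\big(\lfloor s+u\rfloor\,\big|\,
(Z^{t-1},(X_t,u)),b^{t-1}\big)\,du.$$
This function is $1$-Lipschitz. Let $\hat s_t$ be its smallest
maximizer, and let $\tilde s_t$ be the point of
$[b_t-U_t,b_t+1-U_t]\cap[0,B]$ closest to $\hat s_t$. Then ISEW is
(\ref{EW}) with $e_t=\psi(\tilde s_t)$.

Both procedures are deterministic, since (\ref{EW}) integrates out the
auxiliary variables. The rule (\ref{EW}) is classical
\cite{vovk,kw,cbl}, and so is random rounding. The term
$R=[t-1]$ in (\ref{SUA}) is the probabilistic form of the halving
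algorithm \cite{littlestone}, and averaging over subsamples goes back
to Breiman \cite{breiman}. Our analysis borrows the density bound for
one-inclusion graphs \cite{hlw}, its use after conditioning on a
random set of coordinates \cite{haussler}, and the reversed
permutation argument of \cite{whgs,acsz}. The new elements are the
rule (\ref{SUA}) and the telescoping inequality (\ref{Telescope}).

\section{Exact Oracle Inequalities.}

Our upper bounds use only the exchangeability of the covariates. They
therefore also cover a fixed set of points presented in random order.
All of them follow from the first theorem.

\begin{theorem}\label{ThCode}
Let $\cH$ be a class with values in $\{0,\ldots,K-1\}$ and
pseudo-dimension at most $d$. Let $Z_1,\ldots,Z_n$ be exchangeable,
and put $\kappa=2\log_2K$. Then SUA satisfies
$$\sup_{h\in\cH}\E\big[e^{L_n(h)/\kappa}\big]\leq e^{4\Lambda}
\qquad\mbox{and}\qquad
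\E\Big[\sup_{h\in\cH}e^{L_n(h)/\kappa}\Big]\leq(K-1)^de^{5\Lambda}.$$
\end{theorem}

For a binary class, with probability at least $1-\delta$, all the
traces thus have code length at most $10\Lambda+2\log(1/\delta)$. In
the language of \cite{whgs}, this gives a stochastic global sequential
cover.

\begin{corollary}\label{CorCover}
Let $\cF$ be binary with VC dimension at most $d$, let $0<\delta<1$
and let $M=\lceil\delta^{-2}e^{10\Lambda}\rceil$. There are $M$ binary
functions $\varphi_1,\ldots,\varphi_M$ on finite sequences of points
of $\cX$ with the following property. For any exchangeable
$X_1,\ldots,X_n$, with probability at least $1-\delta$, every
$f\in\cF$ has an index $j$ such that $\varphi_j(X^t)=f(X_t)$ for all
$t\leq n$.
\end{corollary}

\begin{theorem}\label{ThOracle}
Let $\cF$ have values in $[0,1]$ and pseudo-dimension at most $d$, and
let $X_1,\ldots,X_n$ be exchangeable.
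\begin{enumerate}[i)]
\item If $\cF$ is binary and $\ell$ is $\beta$-convex, then SEW
satisfies
$$\E\exp\big(\Reg_n/(2\beta)\big)\leq e^{5\Lambda}.$$
\item If $\ell$ is $\beta$-convex and $\Gamma$-Lipschitz in its first
argument, then ISEW with $B=1$, $\cG=\cF$ and $\psi(s)=s$ satisfies
$$\E\exp\big(\Reg_n/(2\beta+4\Gamma)\big)\leq e^{5\Lambda}.$$
\item If $\ell$ is the logarithmic loss and the pairs $(X_t,Y_t)$ are
exchangeable, then SEW with $\beta=1$ satisfies
$$\E\exp\big(\Reg_n(Y_1,\ldots,Y_n)/2\big)\leq e^{4\Lambda}.$$
\item If $\ell$ is the logarithmic loss and the labels are arbitrary,
then ISEW with a logistic link satisfies, for an absolute constant
$C$,
$$\E[\Reg_n]\leq C\Lambda\log(1+\Lambda/d).$$
\end{enumerate}
\end{theorem}

By the inequalities of Jensen and Markov, point i) gives
$\E[\Reg_n]\leq10\beta\Lambda$, and
$\Reg_n\leq10\beta\Lambda+2\beta\log(1/\delta)$ with probability at
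least $1-\delta$. Points ii) and iii) give bounds of the same form.
Points iii) and iv) apply to logistic regression in $\mathbb R^d$,
with no bound on the parameter or on the covariates and no assumption
that the model is correct.

\begin{rem}
Bhatt and Kim \cite{bk} consider the logarithmic loss and the
predictors $x\mapsto\theta_{f(x)}$, where $f$ ranges over a binary
class and $\theta\in[0,1]^2$. Take $e_t=\theta_{b_t}$ in SEW, with
$\theta$ uniform. Since
$\int_0^1p^j(1-p)^{m-j}dp\geq(m+1)^{-1}\max_pp^j(1-p)^{m-j}$, the
proof of i) gives $\E[\Reg_n]\leq10\Lambda+2\log(n+1)$ against these
predictors.
\end{rem}

\begin{rem}\label{RemBlocks}
Suppose that $[n]$ is split into $k$ fixed but unknown blocks, and
that the law of the covariates is invariant only under permutations
within blocks. This covers independent covariates with at most $k$
distinct distributions. Theorem \ref{ThCode} and points i) and ii) of
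Theorem \ref{ThOracle} then hold for the same procedures, with
$\Lambda(n,kd)$ in place of $\Lambda$.
\end{rem}

\section{Optimal Rates of Aggregation.}

For the lower bound we assume that $0$ and $1$ are possible labels and
that, for some $c>0$,
\begin{equation}\label{Growth}
\ell(p,y)-\ell(y,y)\geq c(p-y)^2,\qquad p\in[0,1],\ y\in\{0,1\}.
\end{equation}
The four losses of Section 1 satisfy this condition.

\begin{theorem}\label{ThRate}
Let $\ell$ be a $\beta$-convex loss satisfying (\ref{Growth}). For
binary classes, SEW achieves the optimal rate of sequential
aggregation, which is
$$d\log\frac{en}{d}.$$
If $\ell$ is also Lipschitz, this rate is optimal for real-valued
classes and ISEW achieves it. For the logarithmic loss and i.i.d.
pairs $(X_t,Y_t)$, it is the optimal order of $\E[\Reg_n(Y^n)]$ for
real-valued classes, and SEW achieves it.
\end{theorem}

The lower bound is the familiar one for products of thresholds
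(cf. \cite{hlw,whgs}), and we prove it for completeness. The upper
bounds are the new part.

\section{Suboptimality of Roundwise Bounds and of Full Supervision.}

A common way to bound the regret is to bound the risk at each round,
or in each dyadic epoch, and to add up. The next result shows that
this cannot prove Theorem \ref{ThRate}. It also shows that the
subsampling in (\ref{SUA}) and the factor $\log K$ in Theorem
\ref{ThCode} are both needed.

\begin{theorem}\label{ThSub}
In i) and ii), the loss is logarithmic, $\cX=[0,1]$, and $\cF$
consists of the zero function and the indicators of single points, so
that $d=1$.
\begin{enumerate}[i)]
\item For every $t\geq4$ and every procedure, there are $f\in\cF$ and
a distribution of the covariates such that, with labels $f(X_s)$, the
expected loss at round $t+1$ is at least $\log(t/4)/(4t)$.
\item If (\ref{SUA}) is replaced by its term $R=[t-1]$, then the zero
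function has code length $n\log2$ almost surely for uniform
covariates.
\item For every $K\geq3$ there is a class $\cH$ of pseudo-dimension
one, with values in $\{0,\ldots,K-1\}$, with the following property.
For every sequential probability assignment there are $h\in\cH$ and
i.i.d. points such that the expected code length of $h$ is at least
$0.3\log(K-1)\log_2n$.
\end{enumerate}
\end{theorem}

By point i), the minimax risks of the individual rounds add up to at
least a constant times $\log^2n$, while the regret of SEW on the same
class is $O(\log n)$. Every round has a hard distribution, but no
distribution is that hard at all rounds. The construction in i) is the
standard one for sparse classes (cf. \cite{rst}), and trees like the
one in iii) appear in \cite{al}.

\section{Discussion.}

When $\beta$-convexity holds, exponential weights turn prior mass into
regret, so the whole difficulty lies in the prior. A statistician who
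knew the future covariates would weight a past labelling by its number
of extensions. In (\ref{SUA}), the past points whose labels are
forgotten stand in for those future covariates. Forgetting half of the
labels costs a factor two in (\ref{Telescope}) and another factor two
in (\ref{LOO}). The resulting bound for binary classes is ten times
the bound $\beta\Lambda$ that is available when all covariates are
known in advance.

For i.i.d. pairs, one can average the $n$ prediction rules, as in the
cumulative aggregate of \cite{lecue}. By convexity, the expected
excess risk of the average is at most $\E[\Reg_n(Y^n)]/n$. Theorem
\ref{ThSub} i) shows that the resulting order $(\log n)/n$ cannot be
improved for $d=1$ and the logarithmic loss.

One case is not settled exactly. For real-valued classes under the
logarithmic loss with arbitrary labels, Theorem \ref{ThOracle} iv)
exceeds the lower bound by a factor of order $\log\log(n/d)$, and we
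do not know whether this factor is necessary. Our proof also does not
cover covariate distributions chosen adaptively, as in \cite{wgs}.
Finally, we make no claim about running time.

\section{Proofs.}

{\bf Proof of Theorem \ref{ThCode}:} By exchangeability we may assume
that $Z_t=z_{\sigma(t)}$, where $z_1,\ldots,z_n$ are fixed and
$\sigma$ is a uniform permutation of $[n]$. Fix $h\in\cH$. For
$R\subset A\subset[n]$, let
$$V(A,R)=\big\{(h'(z_j))_{j\in A}:\ h'\in\cH,\
h'(z_j)=h(z_j)\mbox{ for all }j\in R\big\}.$$
This set is non-empty, because it contains the trace of $h$, and its
pseudo-dimension is at most $d$. If $i\in A\setminus R$, then
$V(A\setminus\{i\},R)$ is obtained from $V(A,R)$ by deleting
coordinate $i$, so the ratio of their sizes lies in $[1,K]$. For
$i\in A$, define
$$\xi(A,i)=\frac1{\log K}\,\E_R\log
\frac{\#V(A,R)}{\#V(A\setminus\{i\},R)}\in[0,1],$$
where $R$ is a uniform subset of $A\setminus\{i\}$. Put
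$A_t=\{\sigma(1),\ldots,\sigma(t)\}$ and
$\xi_t=\xi(A_t,\sigma(t))$.

We first show that, for every $\sigma$,
\begin{equation}\label{Telescope}
L_n(h)\leq2\log K\sum_{t=1}^n\xi_t.
\end{equation}
Let $R$ be a uniform subset of $[n]$, and put
$$N_t=\#V(A_t,R\cap A_t),\qquad N_t'=\#V(A_t,R\cap A_{t-1}),$$
so that $N_0=1$. Let $\alpha_t>0$ be the proportion of elements of
$V(A_t,R\cap A_{t-1})$ that agree with $h$ at coordinate $\sigma(t)$.
Then $N_t=\alpha_tN_t'$ if $\sigma(t)\in R$, and $N_t=N_t'$ otherwise.
Therefore
$$0\leq\log N_n=\sum_{t=1}^n\log\frac{N_t'}{N_{t-1}}
-\sum_{t=1}^n\1_{\sigma(t)\in R}\log\frac1{\alpha_t}.$$
Take the expectation over $R$. The first sum has expectation
$\log K\sum_t\xi_t$. The variable $\alpha_t$ depends only on
$R\cap A_{t-1}$, which is independent of the event
$\{\sigma(t)\in R\}$. Hence
$$\frac12\sum_{t=1}^n\E_R\log\frac1{\alpha_t}\leq\log K\sum_{t=1}^n\xi_t.$$
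By (\ref{SUA}), the probability given to $h(Z_t)$ at round $t$ is
$\E_R[\alpha_t]$. Jensen's inequality now yields (\ref{Telescope}).

Next we show that, for every $A\subset[n]$,
\begin{equation}\label{LOO}
\sum_{i\in A}\xi(A,i)\leq4d.
\end{equation}
For $R\subset A$ and $i\in A$, let
$w_i(R)=1-\#V(A,R)^{(i)}/\#V(A,R)$, where the superscript $(i)$
denotes deletion of coordinate $i$. We have $0\leq w_i(R)\leq1-1/K$,
and $w_i(R)=0$ if $i\in R$. Lemma \ref{LemDensity} gives
$\sum_{i\in A}w_i(R)\leq d$ for every $R$. On $[0,1-1/K]$, convexity
gives
$$-\log(1-w)\leq\frac{w\log K}{1-1/K}\leq2w\log K.$$
Thus, with $R$ now a uniform subset of $A$,
$$\xi(A,i)\leq2\,\E_R[w_i(R)\,|\,i\notin R]=4\,\E_R[w_i(R)].$$
Summing over $i$ proves (\ref{LOO}).

Since $2^\xi\leq1+\xi$ on $[0,1]$, inequality (\ref{Telescope})
implies $e^{L_n(h)/\kappa}\leq\prod_t(1+\xi_t)$. Condition on
$\sigma(t+1),\ldots,\sigma(n)$. This determines $A_t$ and all $\xi_s$
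with $s>t$, and leaves $\sigma(t)$ uniform on $A_t$. By (\ref{LOO}),
$$\E\prod_{s\geq t}(1+\xi_s)\leq
\Big(1+\frac{4d}t\Big)\E\prod_{s>t}(1+\xi_s).$$
Applying this for $t=1,\ldots,n$, we obtain
\begin{equation}\label{Moment}
\E\big[e^{L_n(h)/\kappa}\big]\leq\prod_{t=1}^n\Big(1+\frac{4d}t\Big)
=\binom{n+4d}{4d}\leq e^{4\Lambda}.
\end{equation}

Finally, $L_n(h)$ depends on $h$ only through its trace on
$z_1,\ldots,z_n$, and the set of these traces does not depend on
$\sigma$. By Lemma \ref{LemDensity}, their number is at most
$$(K-1)^d\sum_{j\leq d}\binom nj\leq(K-1)^d\binom{n+d}d
\leq(K-1)^de^{\Lambda}.$$
Summing (\ref{Moment}) over the traces gives the second inequality.

For Remark \ref{RemBlocks}, take $\sigma$ uniform among the
permutations that preserve each block. If $t$ is the $m$-th element of
its block, then, given $\sigma(t+1),\ldots,\sigma(n)$, the index
$\sigma(t)$ is uniform over $m$ elements of $A_t$. The $t$-th factor
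in (\ref{Moment}) becomes $1+4d/m$. For blocks of sizes
$n_1,\ldots,n_k$, the product is at most
$\exp(4\sum_j\Lambda(n_j,d))$, which is at most $\exp(4\Lambda(n,kd))$
by concavity. It remains to note that
$\Lambda(n,d)\leq\Lambda(n,kd)$.
\hfill$\blacksquare$

\medskip
{\bf Proof of Corollary \ref{CorCover}:} We use arithmetic coding,
with $\cH=\cF$ and $K=2$. Give the empty word the interval $[0,1)$.
Given $x^t$, split the interval of each word $b^{t-1}$ into two
half-open intervals, in the proportions $q_t(\cdot|x^t,b^{t-1})$. Let
$\varphi_j(x^t)$ be the last symbol of the word of length $t$ whose
interval contains $(j-1)/M$. By Theorem \ref{ThCode} and Markov's
inequality, with probability at least $1-\delta$ the trace of every
$f\in\cF$ has an interval of length at least
$\delta^2e^{-10\Lambda}\geq1/M$. This interval contains some point
$(j-1)/M$, and so do the intervals of all prefixes of the trace.
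\hfill$\blacksquare$

\medskip
{\bf Proof of Theorem \ref{ThOracle}:} The points $Z_t=(X_t,U_t)$ are
exchangeable, so Theorem \ref{ThCode} applies to them.

For i), the expert coincides with the trace of $f$ with probability
$e^{-L_n(f)}$. Lemma \ref{LemEW} gives $\Reg_n\leq\beta\sup_fL_n(f)$,
and we apply Theorem \ref{ThCode} with $K=2$.

For ii) and iv), consider ISEW in general. Assume that $\cG$ has
pseudo-dimension at most $d$ and that $s\mapsto\ell(\psi(s),y)$ is
$\Gamma$-Lipschitz for every $y$. Fix the covariates, the labels and
$g\in\cG$. In the expectation defining $\E_e[W_n]$, keep only the word
$b_t=h_g(Z_t)$, $t\leq n$. From now on $r_t$, $\hat s_t$ and
$\tilde s_t$ refer to this word, and are thus functions of $U^n$.
Lemma \ref{LemEW} and Jensen's inequality give
\begin{equation}\label{Gibbs}
\sum_{t=1}^n\ell(\hat y_t,y_t)\leq
\E_U\Big[\beta L_n(h_g)+\sum_{t=1}^n\ell(\psi(\tilde s_t),y_t)\Big].
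\end{equation}

Let $s_t=g(X_t)$. The set of $u\in[0,1)$ with
$\lfloor s_t+u\rfloor\neq\lfloor\hat s_t+u\rfloor$ has measure
$\min(1,|s_t-\hat s_t|)$. On this set, the integrands of $r_t(s_t)$
and $r_t(\hat s_t)$ are the probabilities of two different symbols, so
their sum is at most $1$. Elsewhere their sum is at most $2$. Hence
$$\min(1,|s_t-\hat s_t|)\leq2-r_t(s_t)-r_t(\hat s_t)\leq2(1-r_t(s_t)).$$
The point $\tilde s_t$ is the projection of $\hat s_t$ on an interval
of length at most one that contains $s_t$. So
$|\tilde s_t-s_t|\leq2(1-r_t(s_t))$. Moreover $r_t(s_t)$ is the
conditional expectation of $q_t(b_t|Z^t,b^{t-1})$ given $U^{t-1}$.
Using $1-q\leq-\log q$, we get
$$\E_U\sum_{t=1}^n|\tilde s_t-s_t|\leq2\,\E_U[L_n(h_g)].$$
Together with (\ref{Gibbs}), this shows that the regret against
$\psi\circ\cG$ is at most $(\beta+2\Gamma)\Delta$ for all labels,
where $\Delta=\E_U[\sup_gL_n(h_g)]$. By Jensen's inequality and
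Theorem \ref{ThCode},
\begin{equation}\label{Delta}
\E\exp\Big(\frac{\Delta}{2\log_2(B+1)}\Big)\leq B^de^{5\Lambda}.
\end{equation}
Taking $B=1$ proves ii).

For iv), take $\beta=1$, $B=2\lceil\Lambda/d\rceil$ and
$\psi(s)=1/(1+e^{B/2-s})$, so that $\Gamma=1$. Let $\cG$ consist of
the functions $B/2+\log(f/(1-f))$, $f\in\cF$, clipped to $[0,B]$. A
non-decreasing transformation does not increase the pseudo-dimension.
Clipping increases the loss of $f$ by at most $\log(1+e^{-B/2})$ per
round, hence by at most $ne^{-\Lambda/d}\leq d$ in total. By
(\ref{Delta}),
$$\E[\Reg_n]\leq d+6\log_2(B+1)\,(5\Lambda+d\log B).$$
Since $\Lambda\geq d$ and $B\leq2\Lambda/d+2$, the claim follows.

For iii), we may fix pairs $(x_i,y_i)$, $i\leq n$, and present them in
a uniform random order $\sigma$. Attach an independent uniform
variable $U_i$ to the $i$-th pair. For the logarithmic loss, $W_n$ is
the indicator that the word $b^n$ equals the sequence of labels. By
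Lemma \ref{LemEW}, the cumulative loss is at most $-\log P_\sigma$,
where
$$P_\sigma=\E_U\,Q\big((y_{\sigma(t)})_{t\leq n}\,\big|\,
(x_{\sigma(t)},U_{\sigma(t)})_{t\leq n}\big).$$
For $f\in\cF$, let $E_f$ be the event that $h_f(x_i,U_i)=y_i$ for all
$i$. It does not depend on $\sigma$. Its probability is
$P_f=\prod_if(x_i)^{y_i}(1-f(x_i))^{1-y_i}$, and $-\log P_f$ is the
cumulative loss of $f$. If all $P_f$ vanish, there is nothing to
prove. If $P_f>0$, then
$P_\sigma\geq P_f\,\E_U[e^{-L_n(h_f)}|E_f]$, and Jensen's inequality
gives
$$(P_f/P_\sigma)^{1/2}\leq\E_U\big[e^{L_n(h_f)/2}\,\big|\,E_f\big].$$
Average over $\sigma$ and apply (\ref{Moment}) for each fixed $U^n$.
This yields $P_f^{1/2}\,\E_\sigma[P_\sigma^{-1/2}]\leq e^{4\Lambda}$.
Taking the supremum over $f$ proves iii).
\hfill$\blacksquare$

\medskip
{\bf Proof of Theorem \ref{ThRate}:} The upper bounds follow from
Theorem \ref{ThOracle}, since $\Lambda\leq2d\log(en/d)$ for $n\geq d$.

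For the lower bounds, let $X_t=(J_t,T_t)$ be uniform on
$[d]\times[0,1]$. The functions $f_\theta(j,x)=\1_{x\leq\theta_j}$,
$\theta\in[0,1]^d$, form a class of VC dimension $d$. Draw $\theta$
uniformly and put $Y_t=f_\theta(X_t)$. Given $\theta$, the pairs are
i.i.d., and (\ref{Growth}) gives
$\Reg_n(Y^n)\geq c\sum_t(\hat y_t-Y_t)^2$.

Suppose that $J_t=j$ and that $m$ earlier covariates have first
coordinate $j$. Given the past, $\theta_j$ is uniform on one of the
$m+1$ intervals cut out by these covariates. Given $m$, the point
$T_t$ falls in this interval with probability $2/(m+2)$, which is the
probability that two specified variables among $m+2$ i.i.d. ones are
adjacent. In that case, the conditional probability of $Y_t=1$ given
the past and $X_t$ is uniform on $[0,1]$. The conditional variance of
$Y_t$ then has mean $1/6$. Since $\E[m]=(t-1)/d$, Jensen's inequality
gives
$$\sum_{t=1}^n\E(\hat y_t-Y_t)^2\geq\sum_{t=1}^n\frac d{3(t-1+2d)}
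\geq\frac d3\log\Big(1+\frac n{2d}\Big)\geq\frac d9\log\frac{en}d.$$
This bound holds on average over $\theta$, hence for some $\theta$.
\hfill$\blacksquare$

\medskip
{\bf Proof of Theorem \ref{ThSub}:} For i), let the covariates be
uniform on a set of $t$ points, and let $f$ be the indicator of a
uniformly chosen point of this set. Let $N$ be the number of points
that do not occur among $X_1,\ldots,X_t$. Given $X^t$, with
probability $(N/t)^2$ both the chosen point and $X_{t+1}$ are among
these $N$ points. On this event, the next label is $1$ with
conditional probability $1/N$, so the conditional expected loss is at
least $(\log N)/N$. The expected loss is therefore at least
$\E[N\log N]/t^2$. We conclude by Jensen's inequality, since
$\E[N]=t(1-1/t)^t\geq t/4\geq1$.

For ii), the covariates are almost surely distinct. The set
$V_t([t-1])$ then consists of the zero vector and the $t$-th unit
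vector, so each label receives probability $1/2$.

For iii), let $\cZ$ be the set of finite words over $[K-1]$. For an
infinite word $\omega$, put $h_\omega(z)=\omega_j$ if
$z=(\omega_1,\ldots,\omega_{j-1})$ for some $j\geq1$, and
$h_\omega(z)=0$ otherwise. Suppose that two points $z,z'$ were
shattered. Their thresholds would be positive, so one of them, say
$z$, would be a strict prefix of the other. But then
$h_\omega(z')>0$ determines $h_\omega(z)$, a contradiction. So the
pseudo-dimension is one.

Draw the letters of $\omega$ independently and uniformly. Let
$Z_t=(\omega_1,\ldots,\omega_{J_t-1})$, where the $J_t$ are i.i.d.
with $\mathbb P(J_t=j)=2^{-j}$. Call $t$ a record if $J_t$ exceeds all
earlier $J_s$. At a record, the symbol $h_\omega(Z_t)$ is uniform on
$[K-1]$ given everything observed so far, so it costs at least
$\log(K-1)$ on average. For $j\leq1+\log_2n$, some $t\leq n$ has
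$J_t\geq j$ with probability at least $1-e^{-1}$. The first such $t$
has $J_t=j$ with probability $1/2$, and it is then a record with value
$j$. The expected number of records is thus at least $0.3\log_2n$.
Averaging over $\omega$ completes the proof.
\hfill$\blacksquare$

\medskip
The next lemma was used for Theorem \ref{ThCode}. Its first inequality
is due to \cite{hlw} for $K=2$ (see \cite{rbr} for larger alphabets).
Its second inequality is the extension of Sauer's lemma in \cite{hl}.

\begin{lemma}\label{LemDensity}
Let $V\subset\{0,\ldots,K-1\}^m$, viewed as a class of functions on
$[m]$, have pseudo-dimension at most $d$, where $d\geq0$. Let
$V^{(i)}$ be obtained from $V$ by deleting coordinate $i$. Then
$$\sum_{i=1}^m\big(\#V-\#V^{(i)}\big)\leq d\,\#V
\qquad\mbox{and}\qquad \#V\leq\sum_{j\leq d}\binom mj(K-1)^j.$$
\end{lemma}

{\bf Proof:} We use induction on $m$, the case $m=0$ being trivial.
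Put $V_0=V^{(m)}$. For $1\leq c\leq K-1$, let $V_c$ be the set of
$v\in V_0$ such that $(v,c)\in V$ and $(v,c')\in V$ for some $c'<c$.
Then $\#V=\sum_{c\geq0}\#V_c$. The pseudo-dimension of $V_0$ is at
most $d$. For $c\geq1$, a set shattered by $V_c$ can be extended by
coordinate $m$, with threshold $c$, to a set shattered by $V$. So
$V_c$ is empty or has pseudo-dimension at most $d-1$. The second
inequality follows from Pascal's rule.

Fix $i<m$. For $w\in V_0^{(i)}$, let $F(w)=\{c:(w,c)\in V^{(i)}\}$. If
$w\in V_c^{(i)}$ with $c\geq1$, then $c$ is an element of $F(w)$ other
than its minimum. Hence $w$ belongs to at most $\#F(w)$ of the sets
$V_c^{(i)}$, $c\geq0$. Summing over $w$ gives
$\sum_c\#V_c^{(i)}\leq\#V^{(i)}$. By the induction hypothesis,
$$\sum_{i<m}\big(\#V-\#V^{(i)}\big)
\leq\sum_{c\geq0}\sum_{i<m}\big(\#V_c-\#V_c^{(i)}\big)
\leq d\,\#V_0+(d-1)\sum_{c\geq1}\#V_c.$$
Adding the term $\#V-\#V^{(m)}=\sum_{c\geq1}\#V_c$ gives the first
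inequality.
\hfill$\blacksquare$

\medskip
The last lemma is the standard inequality for exponential weights
\cite{kw,cbl}.

\begin{lemma}\label{LemEW}
If $\ell$ is $\beta$-convex, then the predictions (\ref{EW}) satisfy
$$\sum_{t=1}^n\ell(\hat y_t,y_t)\leq-\beta\log\E_e[W_n]$$
for all covariates and labels.
\end{lemma}

{\bf Proof:} We may assume that $\E_e[W_n]>0$. By concavity,
$e^{-\ell(\hat y_t,y_t)/\beta}\geq\E_e[W_t]/\E_e[W_{t-1}]$. Multiply
these inequalities and use $W_0=1$.
\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{acsz} I. Aden-Ali, Y. Cherapanamjeri, A. Shetty and
N. Zhivotovskiy. Optimal PAC bounds without uniform convergence.
FOCS, 2023.

\bibitem{al} A. Antos and G. Lugosi. Strong minimax lower bounds for
learning. Machine Learning 30, 1998.

\bibitem{bk} A. Bhatt and Y.-H. Kim. Sequential prediction under
log-loss with side information. ALT, 2021.

\bibitem{bfr} B. Bilodeau, D. J. Foster and D. M. Roy. Minimax rates
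for conditional density estimation via empirical entropy. Ann.
Statist. 51, 2023.

\bibitem{breiman} L. Breiman. Bagging predictors. Machine Learning 24,
1996.

\bibitem{cbl} N. Cesa-Bianchi and G. Lugosi. Prediction, Learning, and
Games. Cambridge University Press, 2006.

\bibitem{haussler} D. Haussler. Sphere packing numbers for subsets of
the Boolean $n$-cube with bounded Vapnik-Chervonenkis dimension.
J. Combin. Theory Ser. A 69, 1995.

\bibitem{hlw} D. Haussler, N. Littlestone and M. K. Warmuth.
Predicting $\{0,1\}$-functions on randomly drawn points. Inform. and
Comput. 115, 1994.

\bibitem{hl} D. Haussler and P. M. Long. A generalization of Sauer's
lemma. J. Combin. Theory Ser. A 71, 1995.

\bibitem{hzc} D. van der Hoeven, N. Zhivotovskiy and N. Cesa-Bianchi.
High-probability risk bounds via sequential predictors.
arXiv:2308.07588, 2023.

\bibitem{hrw} M. M. H{\o}gsgaard, P. Rebeschini and T. Wegel.
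Aggregation with exponential weights is optimal in expectation.
arXiv:2607.02247, 2026.

\bibitem{jrt} A. Juditsky, P. Rigollet and A. B. Tsybakov. Learning by
mirror averaging. Ann. Statist. 36, 2008.

\bibitem{kw} J. Kivinen and M. K. Warmuth. Averaging expert
predictions. EuroCOLT, 1999.

\bibitem{lm} A. Lazaric and R. Munos. Learning with stochastic inputs
and adversarial outputs. J. Comput. System Sci. 78, 2012.

\bibitem{lecue} G. Lecu\'e. Suboptimality of penalized empirical risk
minimization in classification. COLT, 2007.

\bibitem{littlestone} N. Littlestone. Learning quickly when irrelevant
attributes abound: a new linear-threshold algorithm. Machine Learning
2, 1988.

\bibitem{qrz} J. Qian, A. Rakhlin and N. Zhivotovskiy. Refined risk
bounds for unbounded losses via transductive priors.
arXiv:2410.21621, 2024.

\bibitem{rst} A. Rakhlin, K. Sridharan and A. B. Tsybakov. Empirical
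entropy, minimax regret and minimax risk. Bernoulli 23, 2017.

\bibitem{rbr} B. I. P. Rubinstein, P. L. Bartlett and
J. H. Rubinstein. Shifting: one-inclusion mistake bounds and sample
compression. J. Comput. System Sci. 75, 2009.

\bibitem{vovk} V. Vovk. Aggregating strategies. COLT, 1990.

\bibitem{wgs} C. Wu, A. Grama and W. Szpankowski. Online learning in
dynamically changing environments. COLT, 2023.

\bibitem{whgs} C. Wu, M. Heidari, A. Grama and W. Szpankowski.
Expected worst case regret via stochastic sequential covering. Trans.
Mach. Learn. Res., 2023.

\end{thebibliography}

\end{document}
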